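\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{The second Yamabe invariant of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected $3$-manifold and let $\lambda_2(g)$ be the second eigenvalue of the Yamabe operator $L_g=8\Delta_g+\Scal_g$. We prove that the second Yamabe invariant
$$\sigma_2(M)=\sup_g\inf_{h\in[g]}\lambda_2(h)\Vol(M,h)^{2/3}$$
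is at least the Yamabe invariant $6(2\pi^2)^{2/3}$ of the sphere. Equality holds for every $M$ which has no metric of positive scalar curvature. In particular there is no topological obstruction to $\lambda_2>0$, and a surgery formula with the best constant holds for all surgeries, including Dehn surgery. The proof glues a quasi-Fuchsian expander into $M$ without changing its topology.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{The Yamabe operator and the invariants $\sigma(M)$ and $\sigma_2(M)$}\\
On a closed Riemannian manifold $(M,g)$ of dimension $n\ge3$, let $\lambda_1(g)\le\lambda_2(g)\le\cdots$ be the eigenvalues of
$$L_g=\frac{4(n-1)}{n-2}\Delta_g+\Scal_g,\qquad\Delta_g\ge0.$$
Their signs depend only on the conformal class $[g]$. We write $\mu(M,g)$ for the Yamabe constant and $\sigma(M)=\sup_g\mu(M,g)$ for the Yamabe invariant. Thus $\sigma(M)>0$ exactly when $M$ has a metric of positive scalar curvature. The second Yamabe constant of Ammann and Humbert \cite{AH} and the corresponding smooth invariant are
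$$\mu_2(M,g)=\inf_{h\in[g]}\lambda_2(h)\Vol(M,h)^{2/n},\qquad\sigma_2(M)=\sup_g\mu_2(M,g).$$

The sign of $\lambda_1$ carries much topological information, and one would like to know what information the next eigenvalues carry. B\"ar and Dahl \cite{BD} related the number of small eigenvalues to the $\alpha$-genus. El Sayed \cite{ES1,ES2} studied the sign of $\lambda_2$ and proved the following analogue of the surgery formula of Ammann, Dahl and Humbert \cite{ADH}.

\begin{thm}[\cite{ES2}]\label{es}
There is $\Lambda_n>0$ such that $\sigma_2(N)\ge\min(\sigma_2(M),\Lambda_n)$ whenever $\sigma_2(M)>0$ and $N$ results from $M$ by a surgery of codimension at least three.
\end{thm}

\noindent She also observed that $\sigma_2(M)\le0$ if two components of $M$ have no metric of positive scalar curvature. Later, Henry and Petean \cite{HP} considered the least possible number of nonpositive eigenvalues of $L_g$ on $M$. They showed that every integer at least as large is the number of negative eigenvalues for some metric.

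In dimension three, Theorem \ref{es} covers only surgeries of dimension zero. It does not decide whether $T^3\#T^3$, or a general hyperbolic manifold, has a metric with $\lambda_2>0$. We answer this question for all $3$-manifolds, and we compute $\sigma_2$ for all connected ones without positive scalar curvature. Put
$$\sigma_0=\sigma(S^3)=6(2\pi^2)^{2/3}.$$

\begin{thm}\label{main}
Every closed connected $3$-manifold $M$, orientable or not, satisfies
$$\sigma_2(M)\ge\sigma_0.$$
If $M$ has no metric of positive scalar curvature, then $\sigma_2(M)=\sigma_0$.
\end{thm}

\noindent The first invariant behaves very differently. It determines the volume of a hyperbolic $3$-manifold \cite{And}, and it equals $p^{-2/3}\sigma_0$ on a lens space of order $p$ \cite{BN,Lor,MWYZ}.

Let us describe the proof. We look for a conformal class in which the sharp Sobolev inequality almost holds on a hyperplane (Theorem \ref{technical}). If we could impose a Dirichlet condition on a thin tube around a very dense curve, the inequality would hold for all functions. This is the ``crushed ice'' effect \cite{RT}. We imitate the Dirichlet condition by gluing the boundary of the tube to a large manifold $X$ whose Yamabe operator has a single negative eigenvalue. There are three difficulties.
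\begin{itemize}
\item The topology of $X$ must be removable at a cost much smaller than its size. We use circle bundles with very long fibres over expanding surfaces. The spectrum of $L$ on $\HH^2\times\R$ begins at $0$, which is not enough. A quasi-Fuchsian deformation opens a gap, because its limit set has dimension greater than one.
\item The junction between the tube and $X$ must not lower the Sobolev constant. Here we use a sharp inequality of Benguria, Frank and Loss \cite{BFL}, which is special to dimension three.
\item The surgeries which remove the topology of $X$ may create many negative eigenvalues. We let the tube run densely through these surgeries too, and through the regions where its own ends are closed.
\end{itemize}

Several ingredients come from elsewhere. The relation between limit sets and the Yamabe operator goes back to Schoen and Yau \cite{SY}. We use strong convergence \cite{BC,LM} in the manner of Hide and Magee \cite{HM}. Large cyclic lifts of expander graphs were studied in \cite{ACKM,JMOPT}, and our path count is a version of the one in \cite{MOP}. Expanders with simple three-dimensional topology, namely link complements in $S^3$, were announced by Lackenby and Souto.

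\begin{corollary}\label{cor}
Let $M$ be a closed $3$-manifold.
\begin{enumerate}
\item If a connected manifold $N$ results from $M$ by surgeries of any dimensions, then $\sigma_2(N)\ge\min(\sigma_2(M),\sigma_0)$. The constant $\sigma_0$ cannot be increased.
\item We have $\sigma_2(M)>0$ if and only if at most one component of $M$ has no metric of positive scalar curvature.
\item If $M$ is connected and $j\ge1$, some $L_g$ has exactly $j$ negative eigenvalues.
\item If $M$ is connected and $\sigma(M)\le0$, there is a metric with $\Scal_g=-6$ for which the first nonzero eigenvalue of $\Delta_g$ exceeds $3/4$.
\end{enumerate}
\end{corollary}

\noindent When $\sigma(M)>0$ we do not determine $\sigma_2(M)$ in general. Section \ref{applications} gives two-sided bounds in that case.

\section{Localization and coverings}

From now on all manifolds have dimension three, unless they are called surfaces. Test functions are Lipschitz with compact support. We write
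$$Q(u)=\int\big(8|du|^2+\Scal_gu^2\big)\,dv_g.$$
When $g$ is replaced by $w^4g$, we replace $u$ by $u/w$ without further notice. This preserves $Q(u)$, $\|u\|_6$ and $\int|d\alpha|^2u^2$. For every Lipschitz function $\alpha$,
\begin{equation}\label{ims}
\begin{split}
Q(u)&=Q(u\cos\alpha)+Q(u\sin\alpha)-8\int|d\alpha|^2u^2,\\
\|u\|_6^2&\le\|u\cos\alpha\|_6^2+\|u\sin\alpha\|_6^2.
\end{split}
\end{equation}
The second line is the triangle inequality in $L^3$. On the round sphere, and hence on $\R^3$, we have $Q(u)\ge\sigma_0\|u\|_6^2$. We shall use the following form of Aubin's lemma.

\begin{lemma}\label{cover}
An inequality $Q(u)\ge\theta\|u\|_6^2+\int Wu^2$ with $\theta\ge0$, valid for all test functions, passes to every Riemannian covering.
\end{lemma}

\begin{proof}
Given $u$ on the covering, let $\bar u^2$ be the sum of $u^2$ over the fibres. Then $Q(\bar u)\le Q(u)$ and $\|\bar u\|_6\ge\|u\|_6$, while $\int W\bar u^2=\int Wu^2$.
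\end{proof}

We fix a number $0<\theta<\sigma_0$ until the end of Section \ref{mainsection}. By a \emph{hyperplane} we mean a space of test functions of codimension at most one.

\section{The model spaces}

\subsection{A quasi-Fuchsian structure}
Write the round metric of $S^3$ as
$$dr^2+\sin^2r\,dz^2+\cos^2r\,dy^2,\qquad0\le r\le\pi/2,\quad y,z\in\R/2\pi\Z.$$
Dividing by $\sin^2r$ identifies the complement $\Omega_0$ of the circle $\Lambda_0=\{r=0\}$ with $\HH^2\times S^1$, where $z$ is the coordinate of $S^1$. We call $\{r=\pi/2\}$ the \emph{axis}.

Let $\Sigma_0=\HH^2/\Gamma$ be a closed oriented hyperbolic surface whose first nonzero Laplace eigenvalue exceeds $1/4$, for instance the Bolza surface \cite{Jen}. The group $\Gamma$ acts on $S^3$ by M\"obius transformations. Bending along a simple closed geodesic gives a smooth family of quasi-Fuchsian groups $\Gamma_s\subset PSL_2(\mathbb C)$, which are not Fuchsian for small $s\ne0$. Let $\Lambda_s$ be the limit set and $\Omega_s=S^3\setminus\Lambda_s$.

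By the stability of convex cocompact groups, $\Lambda_s\to\Lambda_0$ and the quotients $\Omega_s/\Gamma_s$ form a smooth family of closed manifolds. We identify them with $X_0=\Sigma_0\times S^1$. Their conformal classes contain metrics $g_s$ which tend smoothly to the product metric as $s\to0$. We also write $g_s$ for every lift of this metric.

\begin{lemma}\label{qf}
For every small $s\ne0$ there is $\delta>0$ such that
$$\lambda_1(X_0,g_s)<0,\qquad\lambda_2(X_0,g_s)\ge4\delta,\qquad Q(u)\ge4\delta\int u^2\ \text{ on }(\Omega_s,g_s).$$
\end{lemma}

\begin{proof}
For $s=0$ the eigenvalues are $8(\lambda+j^2)-2$, where $\lambda$ is a Laplace eigenvalue of $\Sigma_0$ and $j\in\Z$. The first two assertions follow by continuity.

For $s\ne0$, the set $\Lambda_s$ is Ahlfors regular of dimension greater than one \cite{Bow,Sul}. By Frostman's estimate, its intersection with a ball of radius $t\le1$ centred on it has Newtonian capacity at least $ct$. By Ancona's theorem \cite{Anc}, this capacity condition implies the Hardy inequality
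\begin{equation}\label{ancona}
\int_{S^3}\frac{u^2}{\dist(\cdot,\Lambda_s)^2}\le C_sQ(u)
\end{equation}
for test functions on $\Omega_s$. The metric $\dist(\cdot,\Lambda_s)^{-2}g_{S^3}$ is $\Gamma_s$-invariant up to a uniformly bounded factor. By cocompactness it is comparable to $g_s$, and the last assertion follows.
\end{proof}

The equivariant identification $\Omega_s\cong\HH^2\times S^1$ tends to the standard one on compact sets. Given $a>0$, for small $s$ we change it on a compact set so that it is the standard one near $\{r\ge a\}$. From now on $z$ denotes the $S^1$-coordinate of this identification. A \emph{vertical tube} is a set $T=\mathbb B\times S^1\subset\Omega_s$, where $\mathbb B$ is a disc centred at the axis, so large that $T$ contains this compact set.

\subsection{The wall}
We now join the universal covering of $\Omega_s$ to the exterior of a Euclidean cylinder.

\begin{lemma}\label{half}
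Let $f$ be smooth, concave and nondecreasing on $(0,\infty)$, with $f(r)=r$ near $0$. Then the metric $dr^2+f^2dz^2+dy^2$ on $(0,\infty)\times\R^2$ satisfies $Q(u)\ge\sigma_0\|u\|_6^2$.
\end{lemma}

\begin{proof}
Divide the metric by $f$ and put $t=\int_0^rf^{-1/2}$. We obtain $dt^2+f\,dz^2+f^{-1}dy^2$, whose scalar curvature is $-f'(r)^2/(2f(r))$. By concavity,
$$tf'(r)\le\int_0^rf'f^{-1/2}=2\sqrt{f(r)}.$$
So the scalar curvature is at least $-2/t^2$.

Each slice $\{t=\mathrm{const}\}$ is a Euclidean plane with area form $dy\,dz$. Let $u^*(t,\cdot)$ be the symmetric decreasing rearrangement of $|u(t,\cdot)|$ on the standard plane. Rearrangement preserves $L^p$ norms and does not increase the Dirichlet energy of a slice. Since it is a contraction in $L^2$, it does not increase $\int u_t^2$ either. Therefore
$$Q(u)\ge8\int_{\R^3_+}\Big(|du^*|^2-\frac{(u^*)^2}{4t^2}\Big)\ge\sigma_0\|u^*\|_6^2.$$
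The last inequality is the theorem of Benguria, Frank and Loss \cite{BFL}.
\end{proof}

Fix a smooth concave function $f_0$ with $f_0(x)=x$ for $x\le1$ and $f_0(x)=3/2$ for $x\ge2$. Fix also a cut-off function $\omega$ which equals $1$ for $x\le1$ and $0$ for $x\ge2$. For small $a>0$ put
\begin{align*}
f(r)&=af_0(r/a)\Big(1+\omega(r/a)\Big(\frac{\sin r}r-1\Big)\Big),\\
e(r)&=\omega(r/a)\cos r+\big(1-\omega(r/a)\big)(1+r).
\end{align*}
Then $g_a=dr^2+f^2dz^2+e^2dy^2$, $r\ge0$, is a smooth metric on an open solid torus $V$. It is round for $r\le a$. For $r\ge2a$ it is the flat metric
\begin{equation}\label{flat}
dr^2+(1+r)^2dy^2+b^2dz^2,\qquad b=3a/2.
\end{equation}
For small $s$ we have $\Lambda_s\subset\{r<a\}$. The \emph{wall} $\cW$ is the infinite cyclic covering of $V\setminus\Lambda_s$ on which $z$ is real valued. We give it a metric $g_\cW$, lifted from $V\setminus\Lambda_s$ and conformal to $g_a$, which equals $g_s$ for $r\le a$ and $g_a$ for $r\ge2a$. Put
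$$W=1\ \text{ for }r\le1,\qquad W=\big((1+r)\log(1+r)\big)^{-2}\ \text{ for }r>1.$$

\begin{prop}\label{wall}
If $a$ is small, and then $s\ne0$ is small, there is $c>0$ such that
$$Q(u)\ge\theta\|u\|_6^2+c\int\big(|du|^2+Wu^2\big)\quad\text{on }(\cW,g_\cW).$$
\end{prop}

\begin{proof}
\textbf{Step 1.} We first work with $g_a$, and with constants independent of $a$ and $s$. Put
$$x=\Big|\int_a^r\frac{dr}{fe}\Big|,\qquad W_a=|d\log(1+x)|^2=\big(fe(1+x)\big)^{-2}.$$
Then $W_a\ge ca^{-2}$ for $r\le2a$, and $W_a\ge c/a$ for $r\le\sqrt a$. The scalar curvature is $6$ for $r\le a$ and $0$ for $r\ge2a$. In between it equals
$$-2a^{-2}(f_0''/f_0)(r/a)+O(1/a).$$
So its negative part is at most $CaW_a$, and it exceeds $ca^{-2}$ on an interval of length $ca$. On each radial line this gives
$$u(a)^2\le C\int_a^{2a}(u_r^2+\Scal_+u^2)fe\,dr.$$
On both sides of $r=a$ we apply Hardy's inequality
$$\int_0^\infty\frac{u^2}{(1+x)^2}\,dx\le2u(0)^2+4\int_0^\infty u_x^2\,dx.$$
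After absorbing the negative part of the curvature we obtain
\begin{equation}\label{coercive}
\int\big(|du|^2+W_au^2\big)\le CQ(u)
\end{equation}
on $V$. The bound for $\int W_au^2$ passes to $\cW$ by Lemma \ref{cover}. Since $\Scal_-\le CaW_a$, all of \eqref{coercive} holds on $\cW$.

\step{Step 2.} Let $\ep>0$. We have $x\to\infty$ as $r\to0$, and $x(\sqrt a)\to\infty$ as $a\to0$, while $x(2a)$ stays bounded. Take $a$ small and then $a_0\ll a$. Using functions of $\log(1+x)$, we find a partition of unity $\sum\chi_i^2=1$ subordinate to
$$\{r<a\},\qquad\{a_0<r<\sqrt a\},\qquad\{r>2a\},$$
with $\sum|d\chi_i|^2\le\ep W_a$. We split the middle function in two, by covering the $y$-circle with two arcs. This adds $O(1)\le\ep W_a$ to the sum. Take $s$ so small that $\Lambda_s\subset\{r<a_0\}$.

The first region of $\cW$ covers an open subset of $S^3$, and the third is an open subset of $\R^3$. On both we have $Q\ge\sigma_0\|\cdot\|_6^2$. On each middle piece we compare with Lemma \ref{half} for the function $af_0(r/a)$. The two metrics agree up to a factor $1+O(\sqrt a)$. Their scalar curvatures are $O(W_a)$ and differ by $O(aW_a)$. So \eqref{ims} and \eqref{coercive} give
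$$(1+C\ep)Q(u)\ge(1-\ep)\sigma_0\|u\|_6^2.$$
For small $\ep$ we obtain $Q(u)\ge\theta'\|u\|_6^2$ with $\theta'>\theta$.

\step{Step 3.} Constants may now depend on $a$ and $s$. Apply \eqref{ancona} to $u$ cut off to $\{r<a\}$, using Lemma \ref{cover}. Together with \eqref{coercive} this gives $\int Wu^2\le CQ(u)$ in the metric $g_\cW$. In this metric $|\Scal|\le CW$, so also $\int|du|^2\le CQ(u)$. A convex combination with Step 2 ends the proof.
\end{proof}

We now fix $a$, $s$ and $\delta$.

\section{Spectral estimates on finite coverings}

\begin{prop}\label{expander}
Let $A$ and $\iota$ be positive integers. For every large $k$ there are connected coverings
$$X\longrightarrow\Sigma\times S^1\longrightarrow X_0$$
with the following properties. The surface $\Sigma$ covers $\Sigma_0$ with degree $k$ and has injectivity radius at least $\iota$. The first map is cyclic of degree $\ell=k^A$, and the preimage of each circle fibre is connected. Finally, $\lambda_2(X,g_s)\ge\delta$.
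\end{prop}

\begin{proof}
\textbf{Step 1: a free quotient.} Let $\mathcal D\subset\Omega_s$ be a bounded fundamental domain. The operator $e^{-L}$ on $X_0$, twisted by a unitary representation $\pi$ of $\Gamma$, has the form $\sum_\gamma a_\gamma\otimes\pi(\gamma)$. The $a_\gamma$ are compact operators on $L^2(\mathcal D)$, and $\sum\|a_\gamma\|<\infty$ by Gaussian heat kernel bounds.

Suppose that representations $\pi_j$ of a group satisfy
\begin{equation}\label{strong}
\limsup_j\|\pi_j(x)\|\le\|\mathrm{reg}(x)\|
\end{equation}
for every $x$ in the group algebra, where $\mathrm{reg}$ is the regular representation. Then the same holds with matrix coefficients, because $*$-homomorphisms are completely contractive. By approximation it holds for series like the one above.

Louder and Magee \cite{LM} proved that there are homomorphisms of $\Gamma$ onto free groups whose regular representations, pulled back to $\Gamma$, satisfy \eqref{strong}. A given $\gamma\ne1$ lies in only finitely many of the kernels. Indeed, its normal closure contains a free group on two generators $x_1,x_2$, and $\|\mathrm{reg}(x_1+x_1^{-1}+x_2+x_2^{-1})\|=2\sqrt3<4$.

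So we can fix a homomorphism $\varphi$ of $\Gamma$ onto a free group $F$, which kills no closed geodesic of $\Sigma_0$ of length at most $2\iota$, and such that $L\ge3\delta$ on $Y=\Omega_s/\ker\varphi$. The constants below may depend on $\varphi$.

\step{Step 2: the heat kernel of $Y$.} Let $p_t$ be the kernel of $e^{-tL}$ on $Y$. For $\gamma\in F$ put $K_t(\gamma)=\int_{\mathcal D}p_t(\gamma x,x)\,dx\ge0$. By Gaussian bounds there is $C_1$ such that
\begin{equation}\label{tail}
\sum_{|\gamma|>C_1t}K_t(\gamma)\le e^{-2\delta t}\qquad(t\ge1).
\end{equation}
We claim that there is a positive function $G\in\ell^2(F)$ such that
\begin{equation}\label{green}
K_t(\gamma)\le Ce^{-2\delta t}G(\gamma)\quad(t\ge1),\qquad G(\gamma_1\gamma_2)\le CG(\gamma_1)G(\gamma_2),
\end{equation}
where the product $\gamma_1\gamma_2$ is assumed to have no cancellation.

Choose a proper equivariant map from $Y$ to the Cayley tree of $F$ which sends a ball around a point $o$ to the vertex $1$. Let $\psi\ge0$ be a nonzero bump function in this ball, and let $w=(L-2\delta)^{-1}\psi$. Then $w>0$ lies in $H^1(Y)$ and satisfies a uniform local Harnack inequality. Put $G(\gamma)=w(\gamma o)$, so that $G\in\ell^2(F)$.

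By Harnack's inequality $w$ decays at most exponentially. Hence $p_1(\cdot,x)\le Cw$ for $x\in\mathcal D$. Since $e^{-t(L-2\delta)}w\le w$, the first inequality follows.

For the second we may assume $\gamma_1\ne1$. Let $Y'$ be the preimage of the branch of the tree formed by $\gamma_1$ and all points beyond it. On $Y'$ we have $(L-2\delta)w=0$, while $w_1=w(\gamma_1^{-1}\cdot)$ is a supersolution. Harnack's inequality gives $w\le CG(\gamma_1)w_1$ on $\partial Y'$. Since $L-2\delta\ge\delta$, testing with the positive part of $w-CG(\gamma_1)w_1$ extends this inequality to $Y'$. Evaluating at $\gamma_1\gamma_2o$ proves the claim.

\step{Step 3: the surface $\Sigma$.} Fix $B>(A+2)/\delta$ and put $t=B\log k$ and $n=\lceil C_1t\rceil$. Let the generators of $F$ act on $\{1,\dots,k\}$ by independent uniform permutations. This defines a Schreier graph and a covering $\Sigma\to\Sigma_0$. We require three properties.

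(a) \emph{We have $\lambda_2(\Sigma\times S^1,g_s)\ge2\delta$.} By the theorem of Bordenave and Collins \cite{BC}, the representations of $F$ on vectors of sum zero satisfy \eqref{strong} in probability. By Step 1 and Lemma \ref{qf}, (a) holds with probability tending to one.

(b) \emph{Every connected subgraph with at most $n$ edges has first Betti number at most $\nu$}, for a suitable constant $\nu$. Indeed, by choosing a spanning tree and then the other edges, we see that there are at most $C^n(Cn^2)^{\nu+1}$ possible edge-labelled graphs of this size with Betti number $\nu+1$. Each occurs with probability at most $2k^{-\nu}$. So (b) holds with probability tending to one if $\nu$ is large in terms of $B$.

(c) \emph{The girth is at least $q$}, where $q$ is a large constant chosen after $\nu$. The numbers of short cycles are asymptotically independent Poisson variables \cite{DJPP}. So the probability of (c) has a positive limit.

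For large $k$ we fix permutations with all three properties. If $q$ is large, the injectivity radius of $\Sigma$ is at least $\iota$.

\step{Step 4: the cyclic covering.} Give the edges of the graph independent uniform labels in $\Z/\ell$. Then $F\times\Z$ acts on $\{1,\dots,k\}\times\Z/\ell$: a generator of $F$ moves along an edge and adds its label, and the generator of $\Z$ adds $1$. Since $F\times\Z$ is a quotient of $\pi_1(X_0)$, this defines $X$.

Let $\Theta$ be the trace of $e^{-tL}$ on the orthogonal complement in $L^2(X)$ of the functions lifted from $\Sigma\times S^1$. A vertex $v$ and a reduced word $\gamma$ determine a path. Let $\xi(v,\gamma)$ be the signed sum of its labels. Then
$$\Theta=\sum_{(\gamma,j)\in F\times\Z}K_t(\gamma,j)\sum_{v\gamma=v}\big(\ell\,\mathbf 1_{\{\xi(v,\gamma)+j=0\}}-1\big).$$
Here $K_t(\gamma,j)\ge0$ is defined like $K_t(\gamma)$, on the covering with group $F\times\Z$, so that $\sum_jK_t(\gamma,j)=K_t(\gamma)$. If a path uses some edge exactly once, its term has mean zero. Call the other closed paths \emph{double}. By \eqref{tail} and \eqref{green},
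\begin{equation}\label{trace}
\mathbb E\,\Theta\le C\ell e^{-2\delta t}\sum_v\Big(1+\sum_{\substack{0<|\gamma|\le n\\(v,\gamma)\text{ double}}}G(\gamma)\Big).
\end{equation}

Consider one path in the last sum. Cut its image at $v$ and at the vertices of degree at least three. By (b), this gives at most $3\nu$ arcs. The path does not backtrack, so it is a concatenation of $m$ complete arcs, and each arc occurs at least twice. Among any $6\nu+1$ consecutive arcs an oriented arc is repeated, so their total length is at least $q$. Thus
$$m\le m_0:=(6\nu+1)(n/q+1).$$
Let $\gamma_i$ be the words read along the distinct arcs. By \eqref{green} and the boundedness of $G$,
$$G(\gamma)\le C^m\prod_i\big(G(\gamma_i)^2+G(\gamma_i^{-1})^2\big).$$
We sum over the words $\gamma_i$, using $G\in\ell^2(F)$, and over the order and directions in which the arcs occur. The inner sum in \eqref{trace} is then at most $(C(6\nu+1))^{m_0}$. If $q$ is large, this is at most $k$ for all large $k$. Hence
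$$\mathbb E\,\Theta\le Ck^{A+2}e^{-2\delta t}<e^{-\delta t}.$$
For some choice of labels, all the new eigenvalues therefore exceed $\delta$. With (a) this gives $\lambda_2(X)\ge\delta$. Finally, $X$ is connected because each component has a negative eigenvalue.
\end{proof}

\begin{prop}\label{reservoir}
There is $c>0$ such that, if $\iota$ and $k$ are large enough, then
$$Q(u)\ge\theta\|u\|_6^2+c\int\big(|du|^2+u^2\big)$$
for all $u$ on $(X,g_s)$ which are orthogonal to the first eigenfunction.
\end{prop}

\begin{proof}
For such $u$ we have $Q(u)\ge\delta\|u\|_2^2$, and hence $Q(u)\ge c\|u\|_{H^1}^2$. It remains to prove $Q(u)\ge\theta'\|u\|_6^2$ for some fixed $\theta'\in(\theta,\sigma_0)$. We may assume $\|u\|_6=1$ and $Q(u)\le\sigma_0$, so that $\|u\|_{H^1}\le C$.

Cover $X$ by unit balls with bounded multiplicity, and let $\ep>0$. The local Sobolev inequality gives $\sum\|u\|_{L^6(\mathrm{ball})}^2\le C$. So at most $C\ep^{-2}$ balls have $\|u\|_{L^6(\mathrm{ball})}>\ep$. If $K$ is their union, then $\int_{X\setminus K}u^6\le C\ep^4$. Choose $\alpha$ equal to $\pi/2$ on $K$ and to $0$ outside its $\ep^{-1}$-neighbourhood, with $|d\alpha|\le2\ep$.

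The components of this neighbourhood have diameter at most $C\ep^{-3}$. For large $\iota$ and $k$ they embed in the universal covering of $\Omega_s$. By Lemma \ref{cover},
$$Q(u\sin\alpha)\ge\sigma_0(1-C\ep^4)^{1/3}.$$
The normalized first eigenfunction $\phi$ is a multiple of a function lifted from $X_0$, so $\sup|\phi|\to0$ as $k\to\infty$. Hence $\langle u\cos\alpha,\phi\rangle=\langle u(\cos\alpha-1),\phi\rangle\to0$, and $Q(u\cos\alpha)\ge-o(1)$. By \eqref{ims}, $Q(u)\ge\sigma_0-C\ep^2-o(1)$.
\end{proof}

\section{Joining manifolds along a curve}

\subsection{Sewing}\label{sewing}
Let $\eta>0$ be small. The metric $Wg_\cW$ on $V\setminus\Lambda_s$ is complete. So there is a function $\alpha_0:\cW\to[0,\pi/2]$, lifted from a compactly supported function, such that
\begin{equation}\label{alpha}
|d\alpha_0|^2\le\eta W,\qquad\alpha_0=\pi/2\ \text{ near }\cW_0:=\{a\le r\le3\}.
\end{equation}
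Choose a vertical tube $T$ and a number $R$ so that the support of $\alpha_0$ lies in the interior of
$$\cW_1:=(\widetilde T\cap\{r\le a\})\cup\{a\le r\le R\},$$
where $\widetilde T$ is the universal covering of $T$.

Let $I$ be an interval or the circle $\R/2\pi\ell\Z$. Suppose that a Riemannian manifold with metric $h$ contains an isometric copy of $(\widetilde T\cap\{z\in I\},g_s)$. Let $\kappa$ be a curve parametrized by $I$, with speed $b\varrho(z)$ and with an orthonormal normal frame $n_1,n_2$. We use the coordinates
$$(r,y,z)\longmapsto\exp_{\kappa(z)}\big(\varrho(z)(1+r)(n_1\cos y+n_2\sin y)\big),\qquad-1\le r\le R.$$
We assume that they describe an embedded tube, disjoint from the copy of $\widetilde T\cap\{z\in I\}$.

To \emph{sew} over $I$, we delete $\{r>1\}$ from the vertical tube and $\{r<1\}$ from the tube around $\kappa$. We then identify the two surfaces $\{r=1\}$ by their coordinates $(y,z)$. What remains of the two tubes is a copy of $\cW_1\cap\{z\in I\}$. We give it the metric $g_\cW$ for $r\le2$ and the metric $\varrho^{-2}h$ for $r\ge5/2$, and we interpolate with a fixed cut-off function. The conformal structure changes only in $\cW_0$.

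We call $\kappa$ \emph{straight} if $\varrho^{-2}h$ is sufficiently $C^2$-close to \eqref{flat} on its tube. Precisely, we require that the sewn metric lie between $g_\cW/2$ and $2g_\cW$, and that Proposition \ref{wall} hold on the sewn copy with $c/2$ in place of $c$. When $I$ is the circle we also take $\ell$ large: covering $I$ by two arcs gives an error $O(\ell^{-2})\int Wu^2$ in \eqref{ims}.

If $u$ vanishes on the part $\{r\le3\}$ of the tube around a straight curve, Hardy's inequality in the variable $\log(1+r)$ gives
\begin{equation}\label{hardy}
\int_{3\le r\le R}Wu^2\le C\int_{3\le r\le R}|du|^2,
\end{equation}
with an absolute constant. The proof uses only radial derivatives. So the right-hand side may also be computed in any conformal metric whose conformal factor varies by a factor at most $2$ on each normal disc.

\subsection{Curves of polynomial size}
Our constructions depend on the large integer $k$. A quantity is \emph{polynomially bounded} if it is at most $k^C$ for large $k$, where the exponent $C$ is a numerical constant. In particular the exponent must not depend on $A$. Thus $\log\ell$ is polynomially bounded, but $\ell$ is not.

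A metric has \emph{polynomial geometry} if the inverse of its injectivity radius, its curvature and the first few derivatives of its curvature are polynomially bounded. An embedded curve or link is \emph{polynomial} if the same holds for its length, the inverse of its normal injectivity radius, and its geodesic curvature with its first few derivatives.

\begin{lemma}\label{route}
In a metric of polynomial geometry, consider polynomially many curves of polynomially bounded length. They can be moved by less than any prescribed $k^{-C}$ so as to become disjoint, embedded and polynomial. Subarcs which already form a polynomial family can be kept.
\end{lemma}

\begin{proof}
Let $\ep$ be a large power of $1/k$. Replace the curves by geodesic polygons with edges of length about $\ep$. Choose the free vertices independently and uniformly in balls of radius $\ep/10$. The probability that two given nonadjacent edges come within distance $t\ep$ is $O(t)$. So is the probability that two adjacent edges enclose an angle less than $t$. The kept subarcs are divided into pieces of length $\ep$ and treated as fixed edges.

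There are polynomially many pairs of edges. So, if $t$ is a large power of $1/k$, with positive probability none of these events occurs. We then round the corners at the scale $t^3\ep$.
\end{proof}

\section{Main theorem}\label{mainsection}

The lower bound in Theorem \ref{main} follows from the next result.

\begin{thm}\label{technical}
Let $M$ be a closed connected $3$-manifold and let $0<\theta<\sigma_0$. There is a metric $g$ on $M$ such that $Q(u)\ge\theta\|u\|_6^2$ on a hyperplane.
\end{thm}

\noindent Indeed, every two-dimensional space of functions contains a nonzero $u$ in this hyperplane. For $h=w^4g$, H\"older's inequality gives
$$\int w^4u^2\,dv_g\le\Vol(M,h)^{2/3}\|u\|_6^2.$$
By the min-max principle, $\lambda_2(h)\Vol(M,h)^{2/3}\ge\theta$. Thus $\mu_2(M,g)\ge\theta$.

\subsection{Construction of the metric}
We first choose $\eta$, and with it $\alpha_0$, $T$ and $R$. Next come the constants $Z$ and $\varrho_0$ of Step 3, and $\iota$. The exponent $A$ is a numerical constant determined in Step 4. Finally, we let $k$ tend to infinity.

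Let $X$ be as in Propositions \ref{expander} and \ref{reservoir}. For large $\iota$ and $k$, it contains two embedded copies $T_1,T_2$ of $\widetilde T/2\pi\ell\Z$, far from each other. It is a circle bundle over $\Sigma$, and $T_1,T_2$ are the preimages of two discs of bounded radius.

\step{Step 1: filling the fibre.} Let $S$ be the round sphere of radius $b\ell$. For large $k$, a great circle of $S$, with $\varrho=1$ and a parallel frame, is straight. We sew $T_1$ to it and obtain a closed manifold $X_1$. Let $g_1$ be the metric on $X_1$ made from $g_s$, the sewn metric and the round metric. We claim that, on a hyperplane,
\begin{equation}\label{x1}
Q(u)\ge\theta\|u\|_6^2+c\Big(\int_{X_1}|du|^2+\int_{X\setminus T_1}u^2\Big),
\end{equation}
where $c>0$ does not depend on $k$ or on the small number $\eta$.

Apply \eqref{ims} with $\alpha_0$. The function $u\sin\alpha_0$ satisfies the inequality of Proposition \ref{wall}. The function $u\cos\alpha_0$ splits into a function on $X$ and a function on $S$. We require the former to be orthogonal to the first eigenfunction, and we apply Proposition \ref{reservoir} to it. The latter satisfies $Q\ge\theta\|\cdot\|_6^2+c\int|d\cdot|^2$ and \eqref{hardy}. By \eqref{alpha}, the error in \eqref{ims} is at most $C\eta$ times the sum of the three remainder terms. This proves \eqref{x1}.

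To measure lengths we use a metric $h$ conformal to $g_1$ and equal to it on the side $r\le3$. For $r\ge4$ we divide the metric of $S$ by the square of $b\ell\sin((1+r)/b\ell)$, and we interpolate in between. The spherical part becomes the product of $S^1$ with a hyperbolic disc of radius $O(\log\ell)$. The geometry of $h$, and the $h$-gradient of $\log(g_1/h)$, are bounded uniformly in $k$.

\step{Step 2: changing the topology.} Let $\Sigma'$ be the complement in $\Sigma$ of a disc under $T_1$. The manifold $X_1$ is the Dehn filling of $\Sigma'\times S^1$ in which the fibre bounds a disc. So $X_1=\partial(\Sigma'\times D^2)$. Let $p:X_1\to\Sigma'$ be the projection.

Take a cell decomposition of $\Sigma'$ with $O(k)$ cells of bounded geometry, such that one $2$-cell contains a large neighbourhood of the disc under $T_2$. In its $1$-skeleton choose a spine of $\Sigma'$, consisting of a tree which reaches $\partial\Sigma'$ and of further edges $e_1,\dots,e_m$. The arcs dual to the $e_i$ cut $\Sigma'$ into a disc. Their preimages under $p$ are the belt spheres $S_i$ of the $1$-handles of $\Sigma'\times D^2$.

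Consider the loop which starts at a point $o\in\partial\Sigma'$, runs in the tree to $e_i$, crosses $e_i$, and returns in the tree. Lift it to a path of length $O(k)$ in $X_1$. Close this path in the disc $p^{-1}(o)$, whose $h$-diameter is $O(\log\ell)$. Apply Lemma \ref{route} to these closed curves, keeping their parts over the middles of the $e_i$. We obtain a polynomial link $J=\bigcup J_i$, far from $T_2$, such that $J_i$ meets $S_i$ transversally in one point and misses the other spheres.

Attaching $2$-handles along $J$ cancels all the $1$-handles. So integral surgery on $J$ gives $S^3$. We perform this surgery, and we take the connected sum with $M$ in a ball far from $T_2$. The result $X_2$ is diffeomorphic to $M$.

A tube of radius $k^{-C}$ around $J_i$, with a framing of bounded total twist, is almost a flat product $D^2\times S^1$. We replace it by the flat solid torus in which the other circle bounds, and we interpolate in a collar. This extends $h$ to a metric of polynomial geometry on $X_2$. The region $D'$ in which changes were made has polynomially bounded volume. Moreover, $X_2\setminus T_2$ has polynomially bounded diameter, since a path in $\Sigma$ of length $O(k)$ can be lifted to lead from any point to the spherical part.

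\step{Step 3: the ends of the seam.} We shall sew a part of $T_2$ to an arc $\kappa\subset X_2$ over the interval $I=[0,H]$, where $H=2\pi k^{A-1}$. Put $\hat z=\min(z,H-z)$. To distinguish the coordinate $z$ of $T_2$ from the parameter of $\kappa$, we call the former the \emph{height}.

The arc $\kappa$ will begin with the segment of the axis of $T_2$ from height $-1$ to height $-2$. It will end with the segment from height $H+2$ to height $H+1$. Choose $Z$ large. On the two \emph{end intervals} $\{\hat z\le2Z+1\}$ we let $\varrho$ be a small constant $\varrho_0$, and we use fixed normal frames. Thus the end intervals parametrize very short straight pieces of these segments.

Join the solid cylinder $\{r\ge1,\ z\in I\}\subset T_2$ to the tube $\{r\le1\}$ around $\kappa$ by a tapering solid cylinder along the axis, between the heights $0$ and $-1$. We choose the initial frame so that the coordinates $y$ agree along it. The union is an embedded ball. The sewing map extends to a reflection of its boundary sphere, which folds the tapering annulus and exchanges the two end discs. We remove the interior of the ball and identify its boundary by this reflection.

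This operation collapses a ball onto a disc. \emph{So the resulting manifold $N$ is homeomorphic, hence diffeomorphic, to $M$, whatever the middle part of $\kappa$ is.}

Let $D''$ be a compact neighbourhood of the folded annulus, the identified discs and $\cW_1\cap\{0\le\hat z\le1\}$. We extend the smooth and conformal structures over $D''$ in any way. Since $H\in2\pi\Z$, this can be done independently of $k$ and $H$. Put $D=D'\cup D''$. Choose a neighbourhood $U$ of $D$ which meets the part sewn over the end intervals only where $\hat z<2$, and which has polynomially bounded volume.

To describe these choices before the middle part of $\kappa$ is known, we introduce an open manifold $X_3$. Remove from $X_2$ the four closed cross-sectional discs at $\hat z=2Z+1$, namely $\{r\ge a\}$ in $T_2$ and $\{r\le3\}$ around $\kappa$. Sew over $\{\hat z<2Z+1\}$ only, and close the ends as above. We keep the name $h$ for a metric in the conformal class of $X_3$ which differs from the previous one only in $D''$ and in the sewn copies of $\cW_0$, in a way independent of $k$. Fix a function $\beta$ supported in $U$ and equal to $\pi/2$ near $D$, with $|d\beta|_h$ bounded independently of $k$.

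\step{Step 4: the middle of the seam.} Let $\tau$ be a sufficiently large power of $1/k$, specified in Lemma \ref{ice}. We choose the middle part of $\kappa$ so that it passes within $h$-distance $\tau$ of every point of $U$. It has to avoid three sets: the part of the ball already chosen, the part of $T_2$ with height in $[3,H-3]$, and tubes of radius $(R+1)\varrho_0$ around the two axis segments, extending from $\hat z=3$ to their midpoints.

The complement of these sets in $X_2$ is connected and has polynomially bounded diameter. Its geometry near the boundary does not depend on $k$. Choose polynomially many points in it which are $\tau/2$-dense in $U$ and have distance at least $c\tau$ from the boundary. Join them successively and apply Lemma \ref{route}. We obtain a polynomial arc $\kappa$. The exponents in its bounds do not depend on $H$.

It remains to parametrize $\kappa$ by $I$. Starting from the end intervals, let $\varrho$ decrease from $\varrho_0$ to a constant value $\varrho_1$. We do this at a small fixed exponential rate in $\hat z$, with the first three derivatives of $\log\varrho$ small. If $\varrho_0$ is small, the decrease takes place in the first quarters of the axis segments. By continuity we can choose $\varrho_1$ so that $b\int_I\varrho\,dz$ is the length of $\kappa$. Then
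$$c/H\le\varrho_1\le k^C/H.$$
We extend the normal frames with bounded total twist.

Now we fix $A$ so large that $\varrho_1$ is much smaller than all the polynomial scales above. Then the tube $\{r\le R\}$ around $\kappa$ is embedded, and $\kappa$ is straight for large $k$. Sewing over the rest of $I$ gives a smooth conformal class on $N\cong M$.

\subsection{A preliminary result}
Call a test function on $X_3$ \emph{admissible} if it vanishes on the tube $\{r\le3\}$ around the middle part of $\kappa$.

\begin{lemma}\label{ice}
One can choose $\tau=k^{-C}$ so that the following holds for large $k$.
\begin{enumerate}
\item Every admissible $v$ satisfies $\int_Uv^2\,dv_h\le\tau\int|dv|^2$. The right-hand side may be computed in $h$, or in a conformal metric whose conformal factor has uniformly bounded logarithmic $h$-gradient near the support of $v$.
\item If $v$ is admissible and supported in $U$, then
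$$Q(v)\ge\theta\|v\|_6^2+c\int|dv|_h^2\,dv_h,$$
where $c>0$ depends only on $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\tau$ far below the scale of the geometry of $h$, and consider a ball of radius $3\tau$ centred in $U$. The curve $\kappa$ meets every concentric sphere with radius in $[\tau,2\tau]$. On each of these spheres $v$ vanishes on a disc of radius $\varrho_1$. The two-dimensional capacity inequality on these spheres, followed by the Poincar\'e inequality on the ball, gives
$$\int_{\mathrm{ball}}v^2\le C\tau^2\log(\tau/\varrho_1)\int_{\mathrm{ball}}|dv|^2.$$
The logarithm is $O(\log k)$, and the conformal factors in question are almost constant on the ball. Summing over a covering of bounded multiplicity proves (1).

Let $\theta<\theta'<\sigma_0$. A partition of unity into almost Euclidean balls gives Aubin's inequality
$$8\int|dv|^2\ge\theta'\|v\|_6^2-k^{C_0}\int v^2$$
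in the metric $h$, for $v$ supported in $U$. Here $C_0$ depends only on the exponents in the geometry of $h$. After increasing $C_0$ to include the scalar curvature, we have
$$Q(v)\ge\theta\|v\|_6^2+8\Big(1-\frac\theta{\theta'}\Big)\int|dv|^2-k^{C_0}\int v^2.$$
So (2) follows from (1) if $\tau\le k^{-C_0-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{technical}}
We split a function $u$ on $N$ into four pieces, estimate each of them, and then absorb the errors.

\step{Step 1: the four pieces.} Choose functions $\psi,\psi':I\to[0,1]$ with derivatives $O(1/Z)$ such that
\begin{align*}
\psi&=0\ \text{ for }\hat z\le4,&\psi&=1\ \text{ for }\hat z\ge Z-1,\\
\psi'&=1\ \text{ for }\hat z\le Z,&\psi'&=0\ \text{ for }\hat z\ge2Z.
\end{align*}
Put $\alpha=\psi\alpha_0$ on the sewn region of $N$, and extend it by zero. In the same way, put $\alpha'=\psi'\alpha_0$ on the two sewn regions of $X_3$. The function $\alpha$ is Lipschitz, and $\alpha'$ is Lipschitz outside $D$. If $Z$ is large, \eqref{alpha} gives
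\begin{equation}\label{small}
|d\alpha|^2\le C\eta W,\qquad|d\alpha'|^2\le C\eta W
\end{equation}
in the respective sewn metrics, with an absolute constant $C$.

Let $u_1=u\sin\alpha$ and $v=u\cos\alpha$. The function $v$ vanishes near $\cW_0\cap\{\hat z\ge Z\}$. Extended by zero, it is therefore an admissible function on $X_3$. Put
$$u_2=v\sin\beta,\qquad u_3=v\cos\beta\sin\alpha',\qquad u_4=v\cos\beta\cos\alpha'.$$
These three functions are admissible too.

The function $u_1$ is supported in the part of the wall sewn over $\{\hat z\ge4\}$, and $u_3$ in the two parts sewn over $\{1\le\hat z\le2Z\}$. The function $u_2$ is supported in $U$. Finally, $u_4$ vanishes near $D$ and near all of $\cW_0\cap\{z\in I\}$, so it extends by zero to $X_1$. We require that $u_4$ belong to the hyperplane in \eqref{x1}. This is one linear condition on $u$.

Define
\begin{align*}
E_i&=\int\big(|du_i|^2+Wu_i^2\big)&&\text{in the sewn metric, for }i=1,3,\\
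E_2&=\int|du_2|^2&&\text{in the metric }h,\\
E_4&=\int_{X_1}|du_4|^2+\int_{X\setminus T_1}u_4^2&&\text{in the metric }g_1.
\end{align*}
Proposition \ref{wall}, Lemma \ref{ice}(2) and \eqref{x1} give
\begin{equation}\label{pieces}
Q(u_i)\ge\theta\|u_i\|_6^2+cE_i\qquad(i=1,\dots,4),
\end{equation}
where $c>0$ does not depend on $\eta$ or $k$.

\step{Step 2: the errors.} Three applications of \eqref{ims} give
$$Q(u)=\sum_iQ(u_i)-8\int|d\alpha|^2u^2-8\int|d\beta|^2v^2-8\int|d\alpha'|^2(u_3^2+u_4^2).$$

For the first error we use \eqref{small} and $u^2=\sum u_i^2$. We claim that the integral of $Wu_i^2$ over the support of $\alpha$ is at most $CE_i$, with an absolute constant. For $i=1$ this holds by definition. For $i=2,3,4$ we distinguish three parts of the support.
\begin{itemize}
\item On the part sewn over the end intervals, $u_2=0$, and the bound for $u_3$ holds by definition. The function $u_4$ vanishes on $\cW_0$. Its integral over $r\le a$ is part of $\int_{X\setminus T_1}u_4^2$, and its integral over $r\ge3$ is bounded by \eqref{hardy}.
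\item On the rest of the vertical tube only $u_4$ is nonzero. Its integral is again part of $\int_{X\setminus T_1}u_4^2$.
\item Around the middle part of $\kappa$ all three functions vanish for $r\le3$. We apply \eqref{hardy} to each, in the metric which defines its $E_i$. This is allowed because the normal discs are so small that the conformal factors are almost constant on them.
\end{itemize}
So the first error is at most $C\eta\sum E_i$. The argument of the first item bounds the third error by $C\eta(E_3+E_4)$.

For the second error we write $v^2=u_2^2+u_3^2+u_4^2$ and apply Lemma \ref{ice}(1) to each term. This gives the bound $C'\tau\sum E_i$, where $C'$ does not depend on $k$.

\step{Step 3: conclusion.} By \eqref{pieces} and the second line of \eqref{ims},
$$Q(u)\ge\theta\|u\|_6^2+(c-C\eta-C'\tau)\sum_iE_i.$$
The constants $c$ and $C$ do not depend on $\eta$. We take $\eta<c/(2C)$ and then $k$ large. The last term is then nonnegative, and Theorem \ref{technical} is proved.\qed

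\section{Some applications}\label{applications}

\subsection{The value of $\sigma_2$}
The following upper bound is known \cite{AH,ES1}. We include its short proof.

\begin{prop}\label{upper}
Every closed Riemannian $3$-manifold satisfies
$$\mu_2(M,g)\le\big(\max(\mu(M,g),0)^{3/2}+\sigma_0^{3/2}\big)^{2/3}.$$
\end{prop}

\begin{proof}
Let $q_1>\max(\mu(M,g),0)$ and $q_2>\sigma_0$. Since points have zero capacity, there is a smooth $u_1$ which vanishes near a point and satisfies $\|u_1\|_6=1$ and $Q(u_1)\le q_1$. In the ball where $u_1$ vanishes, take a truncated bubble $u_2$ with $\|u_2\|_6=1$ and $Q(u_2)\le q_2$.

Put $w^4=q_1u_1^4+q_2u_2^4+\ep$. Then $Q(u)\le\int w^4u^2$ on the span of $u_1$ and $u_2$, so $\lambda_2(w^4g)\le1$. As $\ep\to0$, the volume $\int w^6$ tends to $q_1^{3/2}+q_2^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta\to\sigma_0$ in Theorem \ref{technical}. With Proposition \ref{upper} we obtain
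$$\sigma_0\le\sigma_2(M)\le\big(\max(\sigma(M),0)^{3/2}+\sigma_0^{3/2}\big)^{2/3}.$$
The two bounds agree if $\sigma(M)\le0$.
\end{proof}

\noindent For a lens space of order $p$, the value of $\sigma$ found in \cite{Lor,MWYZ} now gives
$$\sigma_0\le\sigma_2\le(1+1/p)^{2/3}\sigma_0.$$
So the second Yamabe invariant tends to $\sigma(S^3)$ as $p\to\infty$, although the first tends to zero.

\subsection{Proof of Corollary \ref{cor}}
The inequality in (1) follows from Theorem \ref{main} applied to $N$. It is sharp because $T^3$ is obtained from $S^3$ by surgeries, while $\sigma_2(T^3)=\sigma_0$ and $\sigma_2(S^3)=2^{2/3}\sigma_0$ by \cite{AH}.

For (2), suppose that two components have no metric of positive scalar curvature. Each contributes a nonpositive eigenvalue for every metric, so $\sigma_2(M)\le0$. Otherwise, use Theorem \ref{technical} on one component and metrics of positive scalar curvature on the others. Then $Q(u)\ge c\|u\|_6^2$ on a hyperplane for some $c>0$, so $\sigma_2(M)>0$.

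Theorem \ref{main} gives a metric with at most one nonpositive eigenvalue. So (3) follows from the theorem of Henry and Petean \cite{HP} quoted in the introduction.

For (4), take a metric with $\lambda_2>0$. This condition is open, so we may assume that the metric is not conformally flat. Since $\sigma(M)\le0$, a scalar-flat metric on $M$ would be Ricci-flat, hence flat. So our conformal class has negative Yamabe constant, and it contains a metric $g$ with $\Scal_g=-6$. The second eigenvalue of $8\Delta_g-6$ is positive, which is the assertion.\qed

\begin{thebibliography}{99}

\bibitem{ACKM} N.~Agarwal, K.~Chandrasekaran, A.~Kolla and V.~Madan, \emph{On the expansion of group-based lifts}, SIAM J. Discrete Math. \textbf{33} (2019).

\bibitem{ADH} B.~Ammann, M.~Dahl and E.~Humbert, \emph{Smooth Yamabe invariant and surgery}, J. Differential Geom. \textbf{94} (2013), 1--58.

\bibitem{AH} B.~Ammann and E.~Humbert, \emph{The second Yamabe invariant}, J. Funct. Anal. \textbf{235} (2006), 377--412.

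\bibitem{Anc} A.~Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\R^n$}, J. London Math. Soc. \textbf{34} (1986), 274--290.

\bibitem{And} M.~T. Anderson, \emph{Canonical metrics on 3-manifolds and 4-manifolds}, Asian J. Math. \textbf{10} (2006), 127--163.

\bibitem{BD} C.~B\"ar and M.~Dahl, \emph{Small eigenvalues of the conformal Laplacian}, Geom. Funct. Anal. \textbf{13} (2003), 483--508.

\bibitem{BFL} R.~D. Benguria, R.~L. Frank and M.~Loss, \emph{The sharp constant in the Hardy--Sobolev--Maz'ya inequality in the three dimensional upper half-space}, Math. Res. Lett. \textbf{15} (2008), 613--622.

\bibitem{BC} C.~Bordenave and B.~Collins, \emph{Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. \textbf{190} (2019), 811--875.

\bibitem{Bow} R.~Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ. Math. IH\'ES \textbf{50} (1979), 11--25.

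\bibitem{BN} H.~L. Bray and A.~Neves, \emph{Classification of prime 3-manifolds with Yamabe invariant greater than $\mathbb{RP}^3$}, Ann. of Math. \textbf{159} (2004), 407--424.

\bibitem{DJPP} I.~Dumitriu, T.~Johnson, S.~Pal and E.~Paquette, \emph{Functional limit theorems for random regular graphs}, Probab. Theory Related Fields \textbf{156} (2013), 921--975.

\bibitem{ES1} S.~El Sayed, \emph{Second eigenvalue of the Yamabe operator and applications}, arXiv:1204.1268.

\bibitem{ES2} S.~El Sayed, \emph{A surgery formula for the second Yamabe invariant}, arXiv preprint, November 2012.

\bibitem{HP} G.~Henry and J.~Petean, \emph{Negative eigenvalues of the conformal Laplacian}, arXiv:2308.13078.

\bibitem{HM} W.~Hide and M.~Magee, \emph{Near optimal spectral gaps for hyperbolic surfaces}, Ann. of Math. \textbf{198} (2023), 791--824.

\bibitem{Jen} F.~Jenni, \emph{\"Uber den ersten Eigenwert des Laplace-Operators auf ausgew\"ahlten Beispielen kompakter Riemannscher Fl\"achen}, Comment. Math. Helv. \textbf{59} (1984), 193--203.

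\bibitem{JMOPT} F.~G. Jeronimo, T.~Mittal, R.~O'Donnell, P.~Paredes and M.~Tulsiani, \emph{Explicit abelian lifts and quantum LDPC codes}, Proceedings of ITCS 2022.

\bibitem{Lor} J.~Loren, \emph{Sharp Yamabe bounds for spherical three-space forms via four-dimensional Poincar\'e--Einstein compactness}, arXiv:2610.18793.

\bibitem{LM} L.~Louder and M.~Magee, \emph{Strongly convergent unitary representations of limit groups}, with an appendix by W.~Hide and M.~Magee, J. Funct. Anal. \textbf{288} (2025).

\bibitem{MWYZ} L.~Mazurowski, T.~Wang, X.~Yao and X.~Zhou, \emph{A Poincar\'e--Einstein Liouville theorem and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

\bibitem{MOP} S.~Mohanty, R.~O'Donnell and P.~Paredes, \emph{Explicit near-Ramanujan graphs of every degree}, Proceedings of STOC 2020.

\bibitem{RT} J.~Rauch and M.~Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18} (1975), 27--59.

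\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem{Sul} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES \textbf{50} (1979), 171--202.

\end{thebibliography}
\end{document}
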